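# A short proof of the Di Marco–Marcellini gradient bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Di Marco and Marcellini gave an a priori local Lipschitz bound for vector-valued minimizers of $\int g(x,|Du|)\,dx$ that covers both slow and fast growth. We prove it without iteration, from one level-set estimate and one ordinary differential inequality. The proof covers their whole range of parameters in every dimension $n\ge3$, needs weaker hypotheses, and gives a smaller exponent. For $n=2$ their condition on the parameter $\vartheta$ involves an unspecified Sobolev exponent. There we prove the bound for $\vartheta<(1+\sqrt{55})/6$ and show that it is false for $\vartheta>2$.

## 1. Introduction

Let $\Omega\subset\mathbb R^n$ be open, with $n\ge2$. Let $g:\Omega\times[0,\infty)\to[0,\infty)$ be convex and increasing in $t$, with $g_t(x,0)=0$. Assume that $g,g_t,g_{tt},\nabla_xg_t$ exist and are Carathéodory functions. Let $h\in W^{2,\infty}_{\rm loc}$ be convex and strictly increasing on $[0,\infty)$, and fix $t_0>0$.

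We consider local minimizers $u:\Omega\to\mathbb R^N$ of $\int g(x,|Du|)\,dx$. We call $u$ *regular* if $u\in W^{1,\infty}_{\rm loc}\cap W^{2,2}_{\rm loc}$. This class contains the smooth minimizers, and it is the class in which [DM] works.

### The theorem of Di Marco and Marcellini

The hypotheses of [DM] are that, locally in $x$ and for $t\ge t_0$,

$$
\begin{gathered}
mh'\le g_t\le M_\vartheta (h')^\vartheta t^{1-\vartheta},\qquad
mh''\le g_{tt}\le M_\vartheta (h'')^\vartheta,\\
|g_{tx_k}|\le M_\vartheta\min\{g_t,\,tg_{tt}\}^\vartheta,
\end{gathered}\tag{1}
$$

and, for every $\alpha\in(1,\frac n{n-1}]$,

$$
\frac{m_\beta}{t^{2\beta}}\Big[\Big(\frac{h'}t\Big)^{\frac{n-2}n}+\frac{h'}t\Big]\le h''\le M_\alpha\Big[\Big(\frac{h'}t\Big)^\alpha+\frac{h'}t\Big].\tag{2}
$$

The parameters satisfy

$$
\vartheta\ge1,\qquad \frac1n<\beta<\frac2n,\qquad \tau:=(2\vartheta-1)\vartheta<(1-\beta)\frac{2^*}2 .\tag{3}
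$$

Theorem 1.1 of [DM] bounds $\|Du\|_{L^\infty(B_\rho)}$ by a constant times a power of $\int_{B_R}(1+g(x,|Du|))\,dx$. The power obtained there (Theorem 4.3) is any number larger than

$$
\frac1{1-\beta}\cdot\frac{\tau}{n(1-\beta-2\tau/2^*)},
$$

and the second factor exceeds $1$.

### Previous work

The theorem follows work of Uhlenbeck [U], Marcellini [M] and Marcellini–Papi [MP] on autonomous integrands, and of Mascolo–Migliorini [MM] on non-autonomous integrands without slow growth.

De Filippis and Mingione [DFM], extending [BM], prove Lipschitz regularity with Sobolev coefficients and right-hand sides. They work under different structure conditions and use Moser iteration and nonlinear potentials. Scalar problems without radial structure are treated in [MNP, EPT]. Ok [O] treats autonomous systems of polynomial growth with no upper bound on $tg_{tt}/g_t$.

The only proof I know under (1)–(3) is the original one. It uses seven auxiliary lemmas, a Moser iteration with two families of test functions, and a second iteration that interpolates down to the energy.

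### Results

**Theorem 1.** *Let $0\le\beta<1$ and $\vartheta\ge1$, and suppose that*

$$
n(\vartheta-1)<q:=\frac{n+3}{2+(n+1)\vartheta}.\tag{4}
$$

*Put $\varepsilon=\frac{q-n(\vartheta-1)}{5n+3}$. Let $B_R\Subset\Omega$ with $R\le1$, and assume that on $B_R\times[t_0,\infty)$*

$$
L^{-1}\le h'\le Lg_t,\qquad g_t\le L(h')^\vartheta,\qquad th''\le L(h')^{1+\varepsilon},\tag{H1}
$$

$$
L^{-1}t^{-2\beta}h'\le tg_{tt}\le L(h')^{\vartheta+\varepsilon},\tag{H2}
$$

$$
|\nabla_xg_t|\le L\,g_t^{\vartheta-1}\min\{g_t,\,tg_{tt}\}.\tag{H3}
$$

*Then every regular local minimizer satisfies*

$$
\|Du\|_{L^\infty(B_{R/2})}^{1-\beta}\le \frac{C}{R^n}\int_{B_R}\big(1+g(x,|Du|)\big)\,dx,\qquad C=C(n,\vartheta,\beta,t_0,L).
$$

**Corollary 2 (the Di Marco–Marcellini bound).** *Assume (1)–(3). If $n=2$, assume also $\vartheta<(1+\sqrt{55})/6=1.40\ldots$ Then every regular local minimizer satisfies, for $\rho<R$ and $B_R\subset\Omega$,*

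$$
\|Du\|_{L^\infty(B_\rho)}\le C\Big(\int_{B_R}\big(1+g(x,|Du|)\big)\,dx\Big)^{\frac1{1-\beta}} .
$$

*The constant depends only on $n,\rho,R,t_0$ and the constants in (1)–(3).*

Since the integral is at least $|B_R|$, this implies the bound with any larger exponent, in particular that of [DM].

For $n=2$, [DM] does not fix the value of $2^*$. Our extra condition follows from (3) whenever $2^*\le10$. If $2^*$ may be arbitrarily large, then (3) does not restrict $\vartheta$, and the statement is false.

**Proposition 3.** *Let $n=2$, $N=1$, $\vartheta>2$, $t_0=1$ and $h=t^2/2$, so that (2) holds. There are smooth integrands $g^j$ satisfying (1) on $B_1$ with constants independent of $j$, and smooth local minimizers $u_j$ with bounded energies, such that $\|Du_j\|_{L^\infty(B_{1/2})}\to\infty$.*

We do not decide the remaining planar range $(1+\sqrt{55})/6\le\vartheta\le2$.

Theorem 1 allows $\beta<1$ in place of $\beta<2/n$. For example, take $g=t-a(x)\sqrt t$ for large $t$, with $a$ Lipschitz and bounded below by a positive constant. This is covered in every dimension, with $h=t$, $\vartheta=1$ and $\beta=1/4$. In [DM] it is covered for $n=2,3$.

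### Idea of the proof

Write $Du=vP$ with $|P|=1$, and put $\sigma=g_t(x,v)$. For any $g$, the quantity $|DP|$ controls the derivative of $\log\sigma$ along $P$ and the derivatives of $\log v$ across $P$. Ellipticity is needed only in the remaining directions.

We work near a point where the gradient is almost maximal, on a level set where both $v$ and $\sigma$ are comparable to constants. All weights then disappear. We show that this set cannot be small, so the energy must be large.

## 2. Three lemmas

Put $v=|Du|$ and $\sigma=g_t(x,v)$. Where $v>0$, put

$$
P=Du/v,\qquad Q=P^{T}P .
$$

Then $0\le Q\le I$ and $\operatorname{tr}Q=1$. The Euler–Lagrange system is $\operatorname{div}(\sigma P)=0$. On $\{v>t_0\}$ put also

$$
\ell=\log v,\qquad s=\log\sigma,\qquad J=Q\nabla s+(I-Q)\nabla\ell .
$$

The first lemma is the usual second variation, written in these variables. That it gives an estimate for $DP$ free of $g_{tt}$ appears, for autonomous integrands, in [O].

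**Lemma 4.** *In the setting of Theorem 1, almost everywhere on $\{v>t_0\}$,*

$$
|Q\nabla s|\le|P\nabla s|\le\sqrt n\,|DP|,\qquad |(I-Q)\nabla\ell|\le|DP|.\tag{5}
$$

*If $\phi\in W^{1,2}\cap L^\infty$ has compact support in $B_R$ and vanishes on $\{v\le t_1\}$ for some $t_1>t_0$, then*

$$
\int\sigma v\,\Big[\phi\,\big(|DP|^2+\nabla s\cdot\nabla\ell\big)+J\cdot\nabla\phi\Big]dx=0.\tag{6}
$$

*Proof.* Let $P_i\in\mathbb R^N$ be the columns of $P$, and sum over repeated indices. Then $P_j\cdot P_j=1$ and $P_j\cdot\partial_iP_j=0$.

The system reads $P\nabla s=-\partial_iP_i$. Multiplying the identity $\partial_j(vP_i)=\partial_i(vP_j)$ by $P_j/v$ gives

$$
P_j\cdot\partial_jP_i=\big((I-Q)\nabla\ell\big)_i .
$$

These two facts prove (5). Next, two integrations by parts give

$$
\int\partial_j(\sigma P_i)\cdot\partial_i(\phi\,\partial_ju)=\int\partial_i(\sigma P_i)\cdot\partial_j(\phi\,\partial_ju)=0 .
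$$

The integrand on the left equals

$$
\sigma v\,\big(P_i\,\partial_js+\partial_jP_i\big)\cdot\big(\phi\,(P_i\,\partial_j\ell+\partial_jP_i)+P_j\,\partial_i\phi\big),
$$

which expands to the integrand of (6).

To justify the computation for regular $u$, replace $\sigma P$ by $A=\chi(v)\sigma P$, where $\chi$ is smooth, vanishes on $[0,t_0]$ and equals $1$ on $[t_1,\infty)$. By (H1)–(H3), $g_t$ is locally Lipschitz for $t\ge t_0$, so $A\in W^{1,2}_{\rm loc}$. The chain rule for $g_t(x,v)$ follows by mollifying in $t$, since $g_{tt}$ and $\nabla_xg_t$ are continuous in $t$. Testing the system with $(v-t_1)_+\varphi$, for $\varphi\in C_c^\infty$, gives $\operatorname{div}A=0$ a.e. on $\{v>t_1\}$. Finally, the double integration by parts holds for $W^{1,2}$ fields by density. ∎

The second lemma is a matrix form of the Sobolev inequality. It follows from Serre's inequality [S, Theorem 2.3] and Hölder's inequality. We recall the short transport proof.

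**Lemma 5.** *Let $T\in W^{1,1}(\mathbb R^n)$ take values in the symmetric positive semidefinite $n\times n$ matrices and vanish outside a bounded measurable set $E$. Then*

$$
\int(\det T)^{1/n}\le C_n|E|^{1/n}\int|\operatorname{div}T| .
$$

*Proof.* Assume $|E|>0$. By the Brenier–McCann theorem [B, Mc], there is a convex function $\Psi$ on $\mathbb R^n$ whose gradient takes values in the centred ball of volume $|E|$, and whose pointwise Hessian satisfies $\det D^2\Psi=1$ a.e. in $E$. The distributional Hessian dominates the pointwise one. For a mollification $T_\eta$ of $T$, the arithmetic–geometric mean inequality therefore gives

$$
n\int_E(\det T_\eta)^{1/n}\le\int T_\eta:D^2\Psi\le-\int\operatorname{div}T_\eta\cdot\nabla\Psi\le\Big(\frac{|E|}{|B_1|}\Big)^{1/n}\int|\operatorname{div}T| .
$$

Let $\eta\to0$. ∎

The third lemma is classical; compare [LU, Chapter 2, §5]. Differential inequalities on level sets were used for global gradient bounds in [CM].

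**Lemma 6.** *Let $\mu(k)=|\{w>k\}|$, with $\mu(0)<\infty$, and let $\nu>0$. If $\int(w-k)_+^2\le A\,\mu(k)^{1+\nu}$ for all $k\ge0$, then*

$$
\|w_+\|_\infty^2\le(1+2/\nu)^2A\,\mu(0)^\nu .
$$

*Proof.* Put $y(k)=\int(w-k)_+$ and $\theta=1+\nu/2$. Then $y'=-\mu$ a.e., and $y\le A^{1/2}\mu^\theta$ by Cauchy–Schwarz. As long as $y>0$, it follows that

$$
(y^{1-1/\theta})'\le-(1-1/\theta)A^{-1/(2\theta)}.
$$

Hence $\|w_+\|_\infty\le\frac\theta{\theta-1}A^{1/(2\theta)}y(0)^{1-1/\theta}\le\frac\theta{\theta-1}A^{1/2}\mu(0)^{\nu/2}$. ∎

## 3. Proof of Theorem 1

The symbols $\lesssim$, $\gtrsim$ and $\approx$ hide constants that depend only on $n,\vartheta,\beta,t_0,L$. Note that $q\le1$, $\vartheta<3/2$ and $\varepsilon<1/4$.

Let $\mathcal E=\int_{B_R}g(x,v)\,dx$ and $d(x)=\operatorname{dist}(x,\partial B_R)$. Define

$$
F=d^{\,n}\,v^{1-\beta}\big(\sigma\,h'(v)\big)^\varepsilon\quad\text{on }\{v>2t_0\},\qquad F=0\quad\text{elsewhere}.
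$$

The function $F$ is bounded, and $\sigma h'(v)\gtrsim1$ on $\{v>2t_0\}$. So it suffices to prove $\|F\|_\infty\lesssim\mathcal E$. We may assume $\|F\|_\infty>0$.

### Step 1. A ball around an almost maximal point

Choose a Lebesgue point $x_0$ of $v$ and $\sigma$ with $F(x_0)\ge\frac12\|F\|_\infty$. Let $d_0,V,S,H$ be the values of $d,v,\sigma,h'(v)$ at $x_0$. By (H1),

$$
1\lesssim H\lesssim S\lesssim H^\vartheta .
$$

For a small constant $c>0$, put

$$
r=c\,d_0S^{1-\vartheta},\qquad B=B_r(x_0),\qquad \delta=c\,S^{-\varepsilon},\qquad V_i=e^{-i\delta}V\quad(i=1,2,3).
$$

Fix $c\approx1$ so small that $r\le d_0/2$, $e^{3\delta}\le2$, and

$$
h'(V_3)\ge\frac H2,\qquad \frac12\le\frac{g_t(x,t)}{g_t(x_0,t)}\le2\quad\text{for }x\in B,\ t_0\le t\le V.\tag{7}
$$

This is possible for the following reasons. By (H1), $H-h'(V_3)\le3\delta LH^{1+\varepsilon}$. By (H3), $|\nabla_x\log g_t|\le L(2S)^{\vartheta-1}$ as long as $g_t\le2S$, and we integrate this bound along segments from $x_0$.

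Almost everywhere in $B$ we have

$$
v\lesssim V,\qquad\sigma\lesssim S,\qquad h'(v)\lesssim H.\tag{8}
$$

Where $v\le V$, this follows from monotonicity and (7). Where $v>V$, each of $v/V$, $\sigma/S$ and $h'(v)/H$ is at least $\frac12$. A product of positive powers of these ratios is bounded, because $F\le2F(x_0)$ and $d\ge d_0/2$. So each ratio is bounded.

We shall prove

$$
\mathcal E\gtrsim\delta^{5n+1}r^nV^{1-\beta}S^q.\tag{9}
$$

By the choice of $\varepsilon$, the right side is comparable to $d_0^nV^{1-\beta}S^{2\varepsilon}\gtrsim F(x_0)$. Thus (9) proves the theorem.

### Step 2. The level function

We use level sets of $v$ or of $\sigma$, according to how fast $g_t(x_0,\cdot)$ rises just below $V$. Define $f,M,\lambda,p$ by the table.

| | Flat case: $g_t(x_0,V_2)\ge S/4$ | Steep case: $g_t(x_0,V_2)<S/4$ |
|---|---|---|
| $f$ | $\log(v/V)$ | $\log(\sigma/S)$ |
| $M$ | $I-Q$ | $Q$ |
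| $\lambda^2$ | $V^{-2\beta}H/S$ | $S/H^{\vartheta+\varepsilon}$ |
| $p$ | $1$ | $n-1$ |

In both cases $0<\lambda\lesssim1$. By (8), $f\le K-1$ in $B$ for some constant $K\approx1$. With the convention $\log0=-\infty$, put

$$
w=\delta+f-2K\,\frac{|x-x_0|}r,\qquad U=\{x\in B:w>0\}.
$$

Then $U\subset B_{r/2}(x_0)$ and $\delta\le\|w_+\|_\infty\le K$. Also $f>-\delta$ on $U$.

*In the flat case,* on $U$ we have $v>V_1$, and $\sigma\ge g_t(x,V_2)\ge S/8$ by (7). Hence

$$
g(x,v)\ge(V_1-V_2)\,g_t(x,V_2)\gtrsim\delta VS\quad\text{on }U.\tag{10}
$$

*In the steep case,* on $U$ we have $\sigma>3S/4$, while $g_t(x,V_2)<S/2$ by (7). Hence $v>V_2$. By (H2) and (8),

$$
S^2\lesssim\sigma^2-g_t(x,V_2)^2=2\int_{V_2}^vg_t\,g_{tt}\,dt\lesssim\frac{H^{\vartheta+\varepsilon}}V\,g(x,v).
$$

Therefore

$$
g(x,v)\gtrsim\lambda^2VS\quad\text{on }U.\tag{11}
$$

*In both cases* we have obtained

$$
v>V_2,\qquad v\approx V,\qquad\sigma\approx S,\qquad h'(v)\approx H\qquad\text{on }U.\tag{12}
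$$

In particular $w_+$, extended by zero, belongs to $W^{1,2}\cap L^\infty$.

Put $\gamma=v\,g_{tt}(x,v)/\sigma$. By (H2) and (12), on $U$ we have $\gamma\gtrsim\lambda^2$ in the flat case and $\gamma^{-1}\gtrsim\lambda^2$ in the steep case.

### Step 3. The level-set estimate

For $k\ge0$ let $\psi=(w-k)_+$ and $\mu(k)=|\{w>k\}|$. We claim that

$$
\int\psi\,\big(|DP|+\lambda|\nabla f|+r^{-1}\big)\lesssim\frac{\mu(k)}r.\tag{13}
$$

On $U$ the chain rule gives $\nabla s-\gamma\nabla\ell=b$, where $b=(\nabla_xg_t)(x,v)/\sigma$. By (H3), $|b|\lesssim r^{-1}\min\{1,\gamma\}$, so $|b|^2/\gamma\lesssim r^{-2}$. For every symmetric matrix $G$,

$$
2\,G\nabla s\cdot\nabla\ell=\gamma\,G\nabla\ell\cdot\nabla\ell+\gamma^{-1}G\nabla s\cdot\nabla s-\gamma^{-1}Gb\cdot b .
$$

Take first $G=I$, and then $G=Q$ or $G=I-Q$. This gives

$$
\nabla s\cdot\nabla\ell\ge C^{-1}\lambda^2|\nabla f|^2-Cr^{-2},\qquad J\cdot\nabla f\ge-Cr^{-2}.
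$$

On $\{w>k\}$ we have $\psi\le K$ and $|\nabla\psi-\nabla f|\lesssim1/r$. Also $|J|\lesssim|DP|$ by (5). Thus

$$
J\cdot\nabla(\psi^2)\ge-Cr^{-2}-Cr^{-1}\psi|DP|\ge-\tfrac12\psi^2|DP|^2-C'r^{-2}.
$$

Insert $\phi=\psi^2$ in (6). Since $\sigma v\approx SV$ on $U$, we obtain

$$
\int\psi^2\big(|DP|^2+\lambda^2|\nabla f|^2\big)\lesssim\frac{\mu(k)}{r^2}.
$$

Now (13) follows by Cauchy–Schwarz.

### Step 4. The set $U$ is large

Apply Lemma 5 to $T=\psi^2(M+\lambda I)$ and $E=\{w>k\}$.

The largest eigenvalue of $Q$ is at least $1/n$, and the others are at most $1/2$. Hence $\det(M+\lambda I)\gtrsim\lambda^p$.

By (5), $|M\nabla f|\lesssim|DP|$, and clearly $|\operatorname{div}M|\lesssim|DP|$. So $|\operatorname{div}T|$ is at most a constant times the integrand of (13). Therefore

$$
\int\psi^2\lesssim\lambda^{-p/n}r^{-1}\mu(k)^{1+1/n}\qquad(k\ge0).\tag{14}
$$

Lemma 6 gives $\delta^2\lesssim\lambda^{-p/n}r^{-1}|U|^{1/n}$, that is,

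$$
|U|\gtrsim\delta^{2n}\lambda^pr^n.\tag{15}
$$

In the flat case, (10) and (15) give

$$
\mathcal E\gtrsim\delta^{2n+1}r^nV^{1-\beta}(SH)^{1/2}.
$$

This implies (9), because $H\gtrsim S^{1/\vartheta}$ and $\frac12(1+\frac1\vartheta)\ge\frac2{1+\vartheta}\ge q$.

In the steep case, (11) and (15) give $\mathcal E\gtrsim\delta^{2n}r^nVS\lambda^{n+1}$. If $H\le S^q$, then $\lambda^2\gtrsim\delta S^{1-q\vartheta}$. By the definition of $q$,

$$
S\lambda^{n+1}\gtrsim\delta^{\frac{n+1}2}S^{1+\frac{n+1}2(1-q\vartheta)}=\delta^{\frac{n+1}2}S^q ,
$$

and (9) follows again.

### Step 5. The steep case with $H>S^q$

Here we compare $u$ with its local average. By (H1) and (7),

$$
v\le V_3+\frac{2L}H\,g(x,v)\quad\text{in }B.\tag{16}
$$

Define $\varrho>0$ by

$$
\frac{2L\,\mathcal E}{H\,|B_\varrho|}=\frac{V_2-V_3}2 .
$$

Then $\mathcal E\approx\delta VH\varrho^n$. Since $H>S^q$, it suffices for (9) to show $\varrho\gtrsim\delta^5r$. We may assume $\varrho<r/2$.

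Let $\bar u(x)$ be the average of $u$ over $B_\varrho(x)$. On $U$, (8) gives $|u-\bar u|\lesssim\varrho V$, and (16) gives $|D\bar u|\le(V_2+V_3)/2$. Since $v>V_2$ on $U$,

$$
P:(Du-D\bar u)\ge v-|D\bar u|\gtrsim\delta V\quad\text{on }U.
$$

Test $\operatorname{div}(\sigma P)=0$ with $\psi^2(u-\bar u)$. On $U$ we have $\sigma\approx S$, and $|P\nabla\psi|\lesssim|DP|+1/r$ by (5). Using (13), we get

$$
\int\psi^2\lesssim\frac\varrho\delta\int\psi\,|P\nabla\psi|\lesssim\frac{\varrho}{\delta r}\,\mu(k).\tag{17}
$$

Take the geometric mean of (14) and (17) with weights $\varepsilon$ and $1-\varepsilon$. Since $\lambda^{-p/n}\lesssim\lambda^{-1}\lesssim S$ and $S^\varepsilon\approx1/\delta$, this yields

$$
\int\psi^2\lesssim\frac1\delta\Big(\frac\varrho{\delta r}\Big)^{1-\varepsilon}r^{-\varepsilon}\mu(k)^{1+\varepsilon/n}\qquad(k\ge0).
$$

Lemma 6 and $\mu(0)\lesssim r^n$ now give $\delta^3\lesssim\big(\varrho/(\delta r)\big)^{1-\varepsilon}$. As $\varepsilon<1/4$, we conclude that $\varrho\gtrsim\delta^5r$.

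This proves (9) in all cases, and with it Theorem 1. ∎

## 4. Proof of Corollary 2

**Condition (4).** For $n\ge3$, (3) gives

$$
(2\vartheta+1)(\vartheta-1)=\tau-1<\frac1{n-2}.
$$

For $n=3$ this says $3(\vartheta-1)<\frac3{2\vartheta+1}=q$. For $n\ge4$ it gives

$$
n(\vartheta-1)<\frac2{2\vartheta+1}<\frac1\vartheta\le q.
$$

For $n=2$, condition (4) is exactly $\vartheta<(1+\sqrt{55})/6$.

**Hypotheses (H1)–(H3).** Take $\alpha=1+\varepsilon/\vartheta\le\frac n{n-1}$ in (2). We have $h'\ge h'(t_0)>0$ on $[t_0,\infty)$. Comparing the two ends of (2) at $t_0$ bounds $h'(t_0)$ below in terms of the constants.

The upper bound in (2) then gives $th''\le C(h')^\alpha$. Together with (1), this proves (H1). By (1) and (2),

$$
mm_\beta\,t^{-2\beta}h'\le tg_{tt}\le M_\vartheta\,t^{1-\vartheta}(th'')^\vartheta\le C(h')^{\vartheta+\varepsilon},
$$

which is (H2). The last inequality in (1) implies (H3).

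Finally, apply Theorem 1 on balls of radius $\min\{1,(R-\rho)/2\}$ centred at points of $B_\rho$. ∎

## 5. The plane: proof of Proposition 3

This section is not used in the proof of the bound. We start from a homogeneous solution of a linear equation, in the spirit of Piccinini and Spagnolo [PS].

**A singular solution.** Let $\theta$ be the polar angle and put $\omega(\theta)=e^{a\cos^2\theta}$, with $a>0$. Let $\kappa^2$, with $\kappa>0$, be the first nonzero eigenvalue of

$$
-(\omega\Phi')'=\kappa^2\omega\Phi
$$

on the circle, and let $\Phi$ be an eigenfunction. Testing the Rayleigh quotient with $\cos\theta$ shows that $\kappa\to0$ as $a\to\infty$. Since $\vartheta>2$, we can fix $a$ so that $\kappa<1$ and $1+\frac1{1-\kappa}\le\vartheta$.

The function $u=|x|^\kappa\Phi(\theta)$ lies in $W^{1,2}(B_1)$ and solves $\operatorname{div}(\omega\nabla u)=0$ weakly. Since $\Phi$ and $\Phi'$ have no common zero, we may scale $\Phi$ so that

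$$
|\nabla u|\ge|x|^{\kappa-1}.
$$

**The integrands.** Choose a smooth $\chi:\mathbb R\to[0,1]$ that vanishes near $-\infty$, equals $1$ on $[0,\infty)$, and satisfies $|\chi'|\le1/(2a)$. Define $g^j$ by $g^j(x,0)=0$ and

$$
g^j_t(x,t)=t\,\exp\Big(a\cos^2\theta\;\chi\big(\log(t|x|^{1-\kappa})\big)\,\chi\big(\log(j|x|)\big)\Big).
$$

We have $g^j=t^2/2$ near $x=0$ and near $t=0$, so $g^j(x,|\xi|)$ is smooth. Uniformly in $j$,

$$
t\le g^j_t\le e^at,\qquad\frac12\le\frac{tg^j_{tt}}{g^j_t}\le\frac32,\qquad|\nabla_xg^j_t|\le\frac{Ct}{|x|}.
$$

Moreover, $\nabla_xg^j_t=0$ unless $t|x|^{1-\kappa}\ge c$, where $c>0$ depends only on $\chi$. Hence, for $t\ge1$,

$$
|\nabla_xg^j_t|\le Ct^{1+\frac1{1-\kappa}}\le Ct^\vartheta .
$$

So (1) holds with $h=t^2/2$ and constants independent of $j$.

**The minimizers.** Let $u_j$ minimize the energy of $g^j$ in $u+W^{1,2}_0(B_1)$. Comparison with $u$ shows that these energies are bounded. For fixed $j$ the integrand is smooth and uniformly convex, with bounded Hessian in $\xi$, and $|\nabla_xg^j_t|\le C_jt$. So $u_j$ is smooth in $B_1$ by the classical scalar theory [LU].

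The field $A_j(x,\xi)=g^j_t(x,|\xi|)\,\xi/|\xi|$ is strongly monotone with constant $\frac12$. It satisfies $A_j(x,\nabla u)=\omega\nabla u$ for $|x|\ge1/j$. Testing the equations of $u_j$ and $u$ with $u_j-u$ gives

$$
\|\nabla u_j-\nabla u\|_{L^2(B_1)}\le2e^a\|\nabla u\|_{L^2(B_{1/j})}\to0 .
$$

Since $\nabla u$ is unbounded near $0$, it follows that $\|\nabla u_j\|_{L^\infty(B_{1/2})}\to\infty$. ∎

**Remark.** The argument in the arXiv version of [DM] loses a factor $\tau$ in one exponent. Lemma 3.10 there bounds $(t^2\max\{h'',h'/t\})^\tau$ by $C(1+h)^\eta$ with $\eta$ arbitrarily close to $1$, whereas $h=t^2$ forces $\eta\ge\tau$.

With the corrected exponent, the interpolation in Lemma 4.2 there requires, in its notation,

$$
\frac{\mu-\nu}{\mu-1}\le\frac1\tau,\qquad\mu>\frac{2^*}2,\qquad\nu<\frac{(1-\beta)2^*}{2\tau}.
$$

Together these force $\tau<2-\beta-2/2^*$. For $n=2$ this gives $\tau<3/2$ whatever $2^*$ is, which lies inside the range of Corollary 2. For $n\ge3$, Corollary 2 establishes the whole stated range (3).

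## References

[BM] L. Beck, G. Mingione, *Lipschitz bounds and nonuniform ellipticity*, Comm. Pure Appl. Math. 73 (2020), 944–1034.

[B] Y. Brenier, *Polar factorization and monotone rearrangement of vector-valued functions*, Comm. Pure Appl. Math. 44 (1991), 375–417.

[CM] A. Cianchi, V. Maz'ya, *Global boundedness of the gradient for a class of nonlinear elliptic systems*, Arch. Ration. Mech. Anal. 212 (2014), 129–177.

[DFM] C. De Filippis, G. Mingione, *Lipschitz bounds and nonautonomous integrals*, Arch. Ration. Mech. Anal. 242 (2021), 973–1057.

[DM] T. Di Marco, P. Marcellini, *A-priori gradient bound for elliptic systems under either slow or fast growth conditions*, Calc. Var. Partial Differential Equations 59 (2020). Statements and numbering are quoted from arXiv:1910.04158.

[EPT] M. Eleuteri, S. Perrotta, G. Treu, *Local Lipschitz continuity for energy integrals under unified general growth of fast and slow type*, arXiv:2607.29425.

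[LU] O. A. Ladyzhenskaya, N. N. Ural'tseva, *Linear and Quasilinear Elliptic Equations*, Academic Press, 1968.

[M] P. Marcellini, *Everywhere regularity for a class of elliptic systems without growth conditions*, Ann. Scuola Norm. Sup. Pisa 23 (1996), 1–25.

[MNP] P. Marcellini, A. Nastasi, C. Pacchiano Camacho, *Unified a-priori estimates for minimizers under $p,q$-growth and exponential growth*, arXiv:2410.22875.

[MP] P. Marcellini, G. Papi, *Nonlinear elliptic systems with general growth*, J. Differential Equations 221 (2006), 412–443.

[MM] E. Mascolo, A. Migliorini, *Everywhere regularity for vectorial functionals with general growth*, ESAIM Control Optim. Calc. Var. 9 (2003), 399–418.

[Mc] R. J. McCann, *A convexity principle for interacting gases*, Adv. Math. 128 (1997), 153–179.

[O] J. Ok, *Regularity of elliptic systems with Uhlenbeck structure*, arXiv:2611.08635.

[PS] L. C. Piccinini, S. Spagnolo, *On the Hölder continuity of solutions of second order elliptic equations in two variables*, Ann. Scuola Norm. Sup. Pisa 26 (1972), 391–402.

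[S] D. Serre, *Divergence-free positive symmetric tensors and fluid dynamics*, Ann. Inst. H. Poincaré Anal. Non Linéaire 35 (2018), 1209–1234; arXiv:1705.00331.

[U] K. Uhlenbeck, *Regularity for a class of non-linear elliptic systems*, Acta Math. 138 (1977), 219–240.
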